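\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{eg}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ori}{or}

\begin{document}

\title{The homology of real wonderful compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a decomposition theorem, with integer coefficients, for the real
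wonderful compactification of an arrangement of submanifolds in an
arbitrary smooth manifold. The direct image of the orientation sheaf is the
sum of an explicit complex, built from the members of even codimension, and
of shifted constant $\F_2$-sheaves on the strata. This determines the
integral homology, including all of its $2$-primary torsion, from the
diagram of intersections. The argument needs no linear coordinates. We use
it to extend Rains's formula for real De Concini--Procesi models to all
oriented matroids and to models mixing spherical and projective blow-ups,
as he proposed, and we show that these models are regular cell complexes.
We also find that the integral homology of the real Fulton--MacPherson
spaces of a closed manifold depends only on its homotopy type.
\end{abstract}

\tableofcontents

\section{Introduction}

The homology of a complex blow-up is that of the original space together
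with shifted copies of the homology of the center. The homology of a
complex wonderful compactification \cite{DP,FM,MP,Li} can therefore be read
off from its strata. For a real blow-up this remains true modulo $2$. Over
$\Z$, however, one has only a long exact sequence, and in an iterated
blow-up the connecting maps interact.

Rains \cite{R} resolved this interaction for linear subspaces of a real
vector space, following the calculation for $\overline{M}_{0,n}(\R)$ in
\cite{EHKR}. He showed that, after the elements of order $2$ are factored
out, the homology is a sum of cohomology groups of posets formed from the
subspaces of even codimension. His proof uses the linear structure twice:
hyperplanes cut the model into cells, and projections split its homology
according to flats. He suggested in \cite[\S8]{R} that the answer should
persist for oriented matroids, and for models in which some of the
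projective spaces are replaced by spheres.

We show that his formula comes from a local statement which holds in any
manifold. Let $\pi:Y\to X$ be the real wonderful compactification of a
building arrangement $\{X_G\}$ of submanifolds of $X$. Our main result,
Theorem \ref{thm:main}, is an isomorphism
\[
R\pi_*\ori_Y\;\cong\;(\cK\otimes\ori_X)\;\oplus\;
\bigoplus_a(\F_2)_{X_a}[-|a|-1]
\]
in the derived category of sheaves of abelian groups. Here $\cK$ is the
\v Cech-type complex of the nested intersections of the members of even
codimension, with its differential doubled. The index $a$ runs over an
explicit finite set, and $X_a$ is an intersection of members. Thus the
integral homology of $Y$ is determined by the inclusions among the
intersections and the orientation sheaf of $X$. No further information
about normal bundles is needed.

The same proof applies to pseudosphere arrangements. We construct the real
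wonderful models of an oriented matroid, including the mixed ones, and
compute their integral homology in Theorem \ref{thm:om}. It depends only on
the underlying matroid and the building data. The construction also proves,
for building sets of hyperplane arrangements, the conjecture of
\cite[\S5]{R} that the strata of the real model form a regular cell
complex. As a nonlinear application we treat the real Fulton--MacPherson
spaces of a manifold. Our results concern the additive structure; we do not
extend the operadic part of Rains's theorem.

Several ingredients come from earlier work. The doubled differential, and
the pairing of a mod $2$ basis by the Bockstein operator, appear for linear
arrangements in \cite[\S\S5--6]{R}. We use the monomial basis of Feichtner
and Yuzvinsky \cite{FY}. Gluing a real blow-up from its chambers goes back
to Davis, Januszkiewicz and Scott \cite{DJS}, and nested complexes of faces
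of an oriented matroid are studied in \cite{MPP}. The spherical models are
due to Gaiffi \cite{G}. More recently, Liu and Peng \cite{LP} refined the
linear calculation to cellular $\mathbb A^1$-homology, and Kharlamov and
R\u{a}sdeaconu \cite{KR} studied real loci of wonderful compactifications
with coefficients in $\F_2$. The new step here is a comparison map defined
on sheaves, using only the two sides of each exceptional divisor. Together
with the integral Bockstein it gives a global morphism, which can be tested
on stalks.

Section \ref{sec:models} constructs the models, and Section
\ref{sec:forests} states the main theorems. The comparison map is defined
in Section \ref{sec:walls}, the necessary calculation modulo $2$ is made in
Section \ref{sec:bock}, and the decomposition is proved in Section
\ref{sec:decomp}. Sections \ref{sec:om} and \ref{sec:conf} treat oriented
matroids and configuration spaces.

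We write $A_Z$ for the constant sheaf with fiber $A$ on a locally closed
subset $Z$, extended by zero. Homology has integer coefficients unless
others are shown.

\section{Wonderful models}\label{sec:models}

We refer to \cite{BLSWZ} for oriented matroids. Let $\cM$ be a simple
oriented matroid of rank $r$ on a set $E$. A \emph{building set} is a set
$\cG$ of nonempty flats with the following property: for every flat $A$,
the maximal members $G_1,\dots,G_k$ of $\cG$ contained in $A$ satisfy
$\cM|A=\bigoplus_i\cM|G_i$. These are the \emph{components} of $A$. In
particular, every singleton belongs to $\cG$.

A \emph{forest} is a subset $F\subset\cG$ in which every collection of
pairwise incomparable members is the set of components of a flat. Its
members are its \emph{nodes}, their union is its \emph{root}, and $\rk F$
is the rank of the root. For $G\in F$, let $c_F(G)$ be the union of the
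nodes strictly contained in $G$, and put
\[
d_F(G)=\rk G-\rk c_F(G)\ge1.
\]

A flat $A$ is a \emph{face} of a tope $T$ if replacing the signs of $T$ on
$A$ by zeros gives a covector. A forest is \emph{$T$-facial} if the root of
each of its subforests is a face of $T$. Let $s_G$ reverse all signs on
$G$.

\begin{lem}\label{lem:flip}
Let $F$ be a forest containing the components of $E$. A vector
$T\in\{\pm\}^E$ is a tope for which $F$ is $T$-facial if and only if, for
every $G\in F$, its restriction to $G\setminus c_F(G)$ is a tope of
$(\cM|G)/c_F(G)$. The $s_G$ with $G\in F$ generate a free action of
$(\Z/2)^F$ on these topes.
\end{lem}

\begin{proof}
By composition of covectors, $T$ is a tope with face $A$ exactly when its
restrictions are topes of $\cM|A$ and $\cM/A$. The analogous statement for
a chain of flats follows by induction. Add the nodes of $F$ one at a time,
in an order compatible with inclusion. The resulting roots form a chain
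whose successive minors are those in the statement, and the root of any
subforest occurs in such a chain. This proves the equivalence. Finally,
each $s_G$ changes these restrictions only by overall signs.
\end{proof}

Let $\cS\subset\cG$ be upward closed. Its members will be blown up
spherically, and the others projectively.

\begin{defn}
For a tope $T$, let $P_T$ be the set of $u\in[0,1]^\cG$ such that
$\{G:u_G<1\}$ is a $T$-facial forest and $u_G=0$ for each component $G$ of
$E$. The \emph{wonderful model} $Y^\cS(\cM,\cG)$ is the quotient of
$\bigsqcup_TP_T$ by the relations
\[
(T,u)\sim(s_GT,u)\qquad(G\notin\cS,\ u_G=0).
\]
We write $Y(\cM,\cG)$ when $\cS$ is empty, and $D_G$ for the locus $u_G=0$.
\end{defn}

The model is the product of the models of the components of $E$. For the
empty matroid it is a point.

\begin{prop}\label{prop:cells}
Suppose that $E\in\cG$. Then $Y^\cS(\cM,\cG)$ is a compact manifold of
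dimension $r-1$, possibly with boundary. The images of the sets
\[
P_{T,F}=\{u\in P_T:u_G=0\text{ for all }G\in F\},
\]
for $T$-facial forests $F$ containing $E$, are the closed cells of a
regular cell structure. The manifold $Y(\cM,\cG)$ is closed and connected,
and the $D_G$ with $G\ne E$ are hypersurfaces in it with normal crossings.
\end{prop}

\begin{proof}
The faces of $T$ other than $\emptyset$ and $E$, ordered by inclusion of
flats, form the face poset of a regular cell decomposition of a PL sphere
of dimension $r-2$ \cite[\S4.3]{BLSWZ}. The components of a face are again
faces, and the interval below a face is the product of the intervals below
its components. The proper faces belonging to $\cG$ thus form a building
set in this semilattice. By \cite[Thm.~3.4]{FK}, stellar subdivision at
these cells, in order of decreasing rank, produces their nested set
complex. This is the complex $N_T$ of $T$-facial forests not containing
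$E$. Hence $N_T$ is a PL sphere.

Now $P_T$ is the cone on $N_T$ with its cubical subdivision, and the
$P_{T,F}$ are the dual cells. They are therefore balls, each bounded by
smaller ones. Each maps injectively to the model, since the identifications
preserve $u$. Near an interior point of $P_{T,F}$, the chamber $P_T$ is the
product of that open cell and an orthant with coordinates $u_G$,
$G\in F\setminus\{E\}$. By Lemma \ref{lem:flip}, the gluing reflects this
orthant independently in each coordinate with $G\notin\cS$. This proves the
local assertions. Connectedness follows from that of the tope graph.
\end{proof}

\begin{prop}\label{prop:real}
Let $\cM$ be the oriented matroid of a real hyperplane arrangement. The
connected components of the strata of the real projective
De Concini--Procesi model of $\cG$ form a regular cell complex. There is a
homeomorphism from this model to $Y(\cM,\cG)$ which respects the divisors
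$D_G$.
\end{prop}

\begin{proof}
We may assume $E\in\cG$. By \cite{DP}, the open stratum of a forest
$F\ni E$ is the product of the projectivized complements of the
arrangements $(\cM|G)/c_F(G)$. Its components are thus open cells. In the
charts of \cite{DP}, the linear form indexed by $e$ is a unit times the
product of the equations of the $D_G$ with $e\in G\in F$. On the stratum,
the units with $e\in G\setminus c_F(G)$ are, up to a common factor, the
forms defining the corresponding minor. By Lemma \ref{lem:flip}, the
components of the strata have the same incidence poset as the cells of
Proposition \ref{prop:cells}. Moreover, distinct orthants at a point belong
to distinct components, so the closure of each component is an embedded
manifold with corners.

By induction on dimension, the boundary of such a closure is a regular cell
complex with the face poset of $\partial P_{T,F}$, and hence is a sphere.
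Pushing it inward along a collar gives a bicollared sphere in an open cell.
The generalized Schoenflies theorem shows that the closure is a ball.
Finally, an isomorphism of face posets of regular cell complexes is induced
by a homeomorphism.
\end{proof}

\begin{rem}
Any building set of real subspaces can be enlarged by generic hyperplanes
to a building set of a hyperplane arrangement. This changes neither the
model nor the forests on the original members \cite[Lemma 2.2 and the
discussion after it]{R}. Proposition \ref{prop:real} thus applies to every
real De Concini--Procesi model. Regularity does require enough hyperplanes:
a single point does not divide $\RP^1$ into a regular cell complex.
\end{rem}

Now let $X$ be a smooth $n$-manifold without boundary, not necessarily
compact or orientable. A \emph{building arrangement} in $X$ is a finite
family $\{X_G\}_{G\in\cG}$ of submanifolds, closed as subsets and of
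codimensions $\rk G\ge2$, with the following property. Near each point $x$,
the members through $x$ are distinct linear subspaces in some chart, and
their conormal spaces form a building set $\cG_x$ in the sense of
\cite{DP}. For ease of notation we assume that the inclusions among any
collection of members, the codimension of their intersection, and whether
they form a forest do not depend on the common point $x$. This is automatic
if the nonempty intersections are connected, and it holds for the diagonals
in a power of a manifold.

We order $\cG$ by reverse inclusion of submanifolds, and call
$F\subset\cG$ a forest if it is one in some $\cG_x$. Then
$X_F=\bigcap_{G\in F}X_G$ has codimension $\rk F$, and the numbers $d_F(G)$
are defined as before.

The \emph{real wonderful compactification} $Y$ is the closure of
$X\setminus\bigcup_GX_G$ in the product of the projective blow-ups of $X$
along the $X_G$. The projection $\pi:Y\to X$ is proper. Locally over $X$ it
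is the affine model of \cite{DP}, so $Y$ is a smooth manifold. It contains
hypersurfaces $D_G$ over the $X_G$, which have normal crossings and meet
only when their indices form a forest. The fiber over $x$ is the real
projective model of $\cG_x$.

\section{Forest complexes}\label{sec:forests}

In either setting, fix a linear order $\prec$ on $\cG$ extending its
partial order. Call $G$ \emph{even} if $\rk G$ is even, and call a forest
even if all its nodes are. Define a complex of sheaves on $X$ by
\[
\cK^k=\bigoplus_{F\text{ even},\ |F|=k}\Z_{X_F}.
\]
The component of the differential from $F$ to $F\cup\{G\}$ is
$2(-1)^{|\{H\in F:H\prec G\}|}$ times restriction. The empty forest
contributes $\Z_X$.

An \emph{exponent} is a function $a:\cG\to\Z_{\ge0}$; write
$|a|=\sum_Ga_G$. It is \emph{admissible} if its support $F$ is a forest and
$a_G<d_F(G)$ for all $G\in F$. We then put $X_a=X_F$ and $\rk a=\rk F$.
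Members of rank one never occur in the support of an admissible exponent.

Call $G$ \emph{exceptional} for $a$ if $a_G\ge2$, or if $a_G=1$ and $\rk G$
is odd. Since $d_F(G)\ge2$ in an even forest, the admissible exponents
without exceptional nodes are exactly the indicator functions of the even
forests. Any other admissible exponent has a first exceptional node $G$. We
call it \emph{lower} if $a_G\equiv\rk G\pmod2$, and \emph{upper} otherwise.

\begin{thm}\label{thm:main}
Let $\pi:Y\to X$ be the real wonderful compactification of a building
arrangement in an $n$-manifold. In the derived category of sheaves of
abelian groups on $X$ there is an isomorphism
\[
R\pi_*\ori_Y\cong(\cK\otimes\ori_X)\oplus
\bigoplus_{a\text{ lower}}(\F_2)_{X_a}[-|a|-1].
\]
Consequently,
\[
H_k(Y)\cong H_c^{n-k}(X;\cK\otimes\ori_X)\oplus
\bigoplus_{a\text{ lower}}H_{k+|a|+1-\rk a}(X_a;\F_2).
\]
\end{thm}

\begin{eg}
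Take a single center $B$ of codimension $c$. If $c$ is even, then
$\cK=[\Z_X\xrightarrow{2}\Z_B]$ and the lower exponents are
$2,4,\dots,c-2$. If $c$ is odd, then $\cK=\Z_X$ and they are
$1,3,\dots,c-2$.
\end{eg}

For an oriented matroid the first summand splits further. Let $V\cong\R^r$
be the open cone on the Folkman--Lawrence sphere of $\cM$
\cite[Ch.~5]{BLSWZ}. A flat $A$ gives a closed subcone
$V_A\cong\R^{r-\rk A}$. Define $V_F$ and $V_a$ by intersection as above,
and put $V_\cS=\bigcup_{G\in\cS}V_G$.

Call $G$ \emph{allowed} if it is even or belongs to $\cS$. Let $C_\cS(A)$
be the cochain complex freely generated by the forests with root $A$ and
allowed nodes, graded by the number of nodes. Its differential adds a node
$G$ without changing the root. The coefficient has the sign above, and has
absolute value $1$ if $G\in\cS$ and $2$ otherwise.

\begin{thm}\label{thm:om}
For every simple oriented matroid $\cM$, building set $\cG$ and upward
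closed subset $\cS\subset\cG$,
\[
H_k(Y^\cS(\cM,\cG))\cong
\bigoplus_{A}H^{\rk A-k}(C_\cS(A))\oplus
\bigoplus_{a\text{ lower}}H_{k+|a|+1-\rk a}(V_a\setminus V_\cS;\F_2),
\]
where $A$ runs over the flats. These groups depend only on $\cG$, $\cS$ and
the underlying matroid.
\end{thm}

When $\cS$ is empty, each lower exponent contributes a single $\Z/2$, in
degree $\rk a-|a|-1$. To compare with \cite{R}, let $\Pi_\cS$ be the poset
of flats all of whose components are allowed. For $A\in\Pi_\cS$, let
$H^i[\emptyset,A]$ be the reduced cohomology in degree $i-2$ of the open
interval $(\emptyset,A)$. For $A=\emptyset$, take $\Z$ in degree zero.

\begin{cor}\label{cor:poset}
There are isomorphisms
\begin{align*}
2H_k(Y(\cM,\cG))&\cong
\bigoplus_{A\in\Pi_\emptyset}H^{\rk A-k}[\emptyset,A],\\
H_k(Y^\cS(\cM,\cG);\Z[1/2])&\cong
\bigoplus_{A\in\Pi_\cS}H^{\rk A-k}[\emptyset,A]\otimes\Z[1/2].
\end{align*}
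\end{cor}

\begin{proof}
Let $C'(A)$ be $C_\cS(A)$ with all coefficients of absolute value $1$. It
computes the cohomology of the interval. Indeed, if $A\in\cG$, send a
nonempty forest of allowed nodes strictly below $A$ to its root. The
forests whose roots lie in a given $B\in(\emptyset,A)$ form a cone, with
any component of $B$ as apex. Quillen's fiber lemma therefore applies. For
general $A$, both sides are given by the tensor product of the complexes of
the components.

After $2$ is inverted, rescaling the basis identifies $C'(A)$ with
$C_\cS(A)$. If $\cS$ is empty, the differential of $C_\cS(A)$ is twice that
of $C'(A)$, and so $2H^*(C_\cS(A))\cong H^*(C'(A))$.
\end{proof}

For realizable $\cM$, the first isomorphism is the additive statement of
\cite[Thm.~3.7]{R}. The poset in the second is the one predicted in
\cite[\S8]{R}.

\section{Walls and the comparison map}\label{sec:walls}

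We will restrict our constructions to fibers which lie inside some of the
divisors. It is therefore convenient to record only the sides of a divisor.

\begin{defn}
A \emph{wall} on a space $Y$ consists of a closed subset $D$, a double
cover $p:\widetilde Y\to Y$, and a section of $p$ over $Y\setminus D$. We
write $\ell$ for the local system of integer-valued functions on the fibers
which change sign under the deck involution, and $x\in H^1(Y;\F_2)$ for the
class of the cover.
\end{defn}

Walls pull back along arbitrary continuous maps. A locally flat
hypersurface $D$ determines a wall: take two copies of $Y\setminus D$ and
exchange the sheets on crossing $D$.

Let $Y^+\subset\widetilde Y$ be the closed set consisting of $p^{-1}(D)$
and the image of the section, and put $\mathcal W=p_*\Z_{Y^+}$. Its stalks
are $\Z^2$ on $D$ and $\Z$ elsewhere. Addition of the two values over $D$
gives an exact sequence
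\begin{equation}\label{eq:wall}
0\longrightarrow\ell\longrightarrow\mathcal W\longrightarrow\Z_D
\longrightarrow0.
\end{equation}
The constant function $1$ is a section of $\mathcal W$, and its two values
add to $2$. We obtain a morphism in the derived category
\begin{equation}\label{eq:gamma}
[\Z_Y\xrightarrow{\,2\,}\Z_D]\longrightarrow[\mathcal W\to\Z_D]\simeq\ell,
\end{equation}
where the complexes are in degrees $0$ and $1$.

Modulo $2$, the source of \eqref{eq:gamma} splits and the target is the
constant sheaf $\F_2$. The first component of the map is the identity.
Denote the second by
\[
\tau:(\F_2)_D[-1]\longrightarrow(\F_2)_Y.
\]
Its composite with restriction $(\F_2)_Y[-1]\to(\F_2)_D[-1]$ is $x$.
Indeed, the corresponding pullback of \eqref{eq:wall} modulo $2$ is the
extension $0\to\F_2\to p_*\F_2\to\F_2\to0$. All these constructions commute
with pullback.

The model $Y(\cM,\cG)$ has a \emph{standard wall} for each $G\in\cG$. If
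$G$ is not a component of $E$, it is the wall of the hypersurface $D_G$. If
$G$ is a component, then $D_G$ is the whole model, and the double cover is
obtained by omitting the identification by $s_G$. Following the sign $T_e$
around a loop gives
\begin{equation}\label{eq:linear}
\sum_{G\ni e}x_G=0\qquad(e\in E).
\end{equation}

The next definition isolates the properties of a wonderful compactification
that we need. In it, $\cG$ is a finite poset equipped with a simplicial
complex of forests, and with the numbers $\rk G$ and $d_F(G)$.

\begin{defn}\label{def:wonderful}
A continuous map $\pi:Y\to X$, together with closed sets $X_G\subset X$ and
walls with closed sets $D_G\subset\pi^{-1}(X_G)$, is \emph{wonderful} if
the following hold.
\begin{enumerate}
\item The intersection $D_F=\bigcap_{G\in F}D_G$ is empty unless $F$ is a
forest.
\item For each $x\in X$, the set $\{G:x\in X_G\}$, with its order, forests
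and numerical data, is a building set of an oriented matroid $\cM_x$,
possibly with some members of rank one omitted. Let $Y_x$ be the
corresponding model.
\item There is a map $Y_x\to\pi^{-1}(x)$ under which these walls pull back
to the standard walls, and such that
$(R\pi_*\mathcal F)_x\to R\Gamma(Y_x,\mathcal F)$ is an isomorphism for
every local system $\mathcal F$ on $Y$.
\end{enumerate}
\end{defn}

The map in Theorem \ref{thm:main} is wonderful, by proper base change,
Proposition \ref{prop:real} and the remark following it. To identify the
double covers of the divisors containing a fiber, note that their classes
are determined by \eqref{eq:linear}. This relation also holds on the affine
model, because the linear form $e$ has divisor $\sum_{G\ni e}D_G$.

For a wonderful map put $L=\bigotimes_{G\text{ even}}\ell_G$, and define
$\cK$ as in Section \ref{sec:forests}. Tensor the maps \eqref{eq:gamma}
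over the even $G$. All stalks are free, so these tensor products are also
derived tensor products. By condition (1), the source has terms $\Z_{D_F}$
indexed by the even forests, and it receives a restriction map from
$\pi^{-1}\cK$. Adjunction gives the \emph{comparison map}
\[
\gamma:\cK\longrightarrow R\pi_*L.
\]
Similarly, for an admissible exponent $a$, the tensor product
$\bigotimes_G\tau_G^{\otimes a_G}$ gives an $\F_2$-linear morphism
\[
\rho_a:(\F_2)_{X_a}[-|a|]\longrightarrow R\pi_*\F_2,
\]
which takes $1$ to the class $x^a=\prod_Gx_G^{a_G}$. The reduction of
$\gamma$ modulo $2$ is the sum of the $\rho_a$ over the indicator functions
of the even forests.

We need one more example. Suppose $E\in\cG$, and let $P$ be the poset of
nonzero covectors of $\cM$ modulo sign, with the upward closed sets as its
open sets. This is the face poset of the quotient of the Folkman--Lawrence
sphere by its free involution. Sheaf cohomology on $P$ agrees with the
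cohomology of the corresponding constructible sheaves on that regular cell
complex. Let $P_G$ consist of the covectors vanishing on $G$. Define
$\pi:Y(\cM,\cG)\to P$ by sending $(T,u)$ to the covector obtained from $T$
by putting zeros on every $G\ne E$ with $u_G=0$.

\begin{lem}\label{lem:poset}
This map is wonderful, with index set $\cG\setminus\{E\}$. If $x\in P$ has
zero set $A$, then $\cM_x=\cM|A$, which has rank less than $r$.
\end{lem}

\begin{proof}
Choose a sign for $x$. The preimage of its smallest neighborhood consists
of the points $(T,u)$ such that $T$ agrees with $x$ outside $A$, and
$u_G>0$ whenever $G\ne E$ and $G\not\subset A$. This is an open set. First
increase all these coordinates linearly to $1$. Then decrease to $0$ the
coordinates indexed by the components of $A$. The second step is possible
because $A$ is a face of $T$ and $\cM|A$ is the direct sum of its
components, so adjoining them to a $T$-facial forest within $A$ gives
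another $T$-facial forest.

This is a deformation retraction onto a copy of the model of $\cM|A$ inside
$\pi^{-1}(x)$. The walls restrict to its standard walls; for a component
$G$ of $A$, the two sides of $D_G$ are represented by $T$ and $s_GT$. This
proves (2) and (3), and (1) holds by construction.
\end{proof}

\section{The Bockstein operator}\label{sec:bock}

Let $\cG$ be a building set of an oriented matroid. Let $R(\cG)$ be the
quotient of $\F_2[x_G:G\in\cG]$ by the relations \eqref{eq:linear} and by
the monomials whose support is not a forest. Feichtner and Yuzvinsky
\cite[Thms.~1, 2 and Cor.~1]{FY} prove, already over $\Z$, that the
admissible monomials form a basis of this ring, and that
\begin{equation}\label{eq:FY}
\Bigl(\prod_Hx_H\Bigr)\Bigl(\sum_{G'\supset G}x_{G'}\Bigr)^{d_F(G)}=0.
\end{equation}
Here $G$ is a node of a forest $F$, the product is over the maximal nodes
strictly below $G$, and the sum includes $G'=G$.

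On the model, the Bockstein operator with coefficients in $L$ is
$Sq^1+\sum_{G\text{ even}}x_G$. Its value on a monomial is therefore
\begin{equation}\label{eq:beta}
\beta(x^a)=\sum_{H\in\cG}(a_H+\rk H+1)\,x_Hx^a.
\end{equation}
For admissible $a$ we use this formula to define an element of $R(\cG)$.

\begin{lem}\label{lem:basis}
The following elements together form a basis of $R(\cG)$: the squarefree
monomials of the even forests, the $x^a$ with $a$ lower, and the
$\beta(x^a)$ with $a$ lower.
\end{lem}

\begin{proof}
Let $G$ be the first exceptional node of an admissible exponent $a$ with
support $F$. All nodes strictly below $G$ are even, so
$d_F(G)\equiv\rk G\pmod2$. If $a$ is lower, it follows that
$a_G\le d_F(G)-2$. Increasing $a_G$ by one thus gives an upper exponent
$a^+$. If $a$ is upper, decreasing $a_G$ by one leaves $G$ exceptional and
gives a lower exponent. So $a\mapsto a^+$ is a bijection from the lower to
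the upper exponents. It suffices to show that the matrix of coefficients of
the upper monomials in the $\beta(x^a)$ is unitriangular.

We use the following consequence of \eqref{eq:FY}. Suppose that $b$ is
supported on a forest and satisfies the admissibility inequalities on an
initial segment of $(\cG,\prec)$. Then $x^b$ is a sum of admissible
monomials whose exponents agree with $b$ on that segment. To see this, apply
\eqref{eq:FY} at the first node where an inequality fails. This lowers the
exponent at that node, and leaves the earlier exponents unchanged. The
inequality at a node involves only that node and earlier ones. We may
therefore repeat the process, which terminates because the exponents
decrease lexicographically.

Now let $a$ be lower, with first exceptional node $G$, and consider the
terms of \eqref{eq:beta}. The term $H=G$ is $x^{a^+}$. If $H\succ G$, the
term expands in monomials which agree with $a$ up to and including $G$.
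These are all lower.

If $H\prec G$, then $H$ is not exceptional, so the coefficient is nonzero
only when $H$ is even and $a_H=0$. Unless $x_Hx^a$ vanishes, the part of
its exponent before $G$ is then the indicator function of an even forest,
and satisfies the admissibility inequalities. Every monomial in its
expansion consequently agrees with $a^+$ before $H$, and has exponent $1$
rather than $0$ at $H$. It is lexicographically larger than $a^+$. The
matrix is therefore unitriangular.
\end{proof}

\section{The decomposition}\label{sec:decomp}

Let $\delta:\F_2[-1]\to L$ be the connecting morphism of
$0\to L\xrightarrow{2}L\to\F_2\to0$. For a wonderful map we can now define
\[
\Phi=(\gamma,(\delta\rho_a)_a):\quad
\cK\oplus\bigoplus_{a\text{ lower}}(\F_2)_{X_a}[-|a|-1]
\longrightarrow R\pi_*L.
\]

\begin{thm}\label{thm:decomp}
For every wonderful map, $\Phi$ is an isomorphism.
\end{thm}

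We prove this by alternating between the map and its fibers. For a model
$Y=Y(\cM,\cG)$, the standard walls make the map from $Y$ to a point
wonderful. Write $K(\cG)$ for the resulting complex $\cK$ of free abelian
groups. Since $x_G$ is supported on $D_G$, relation \eqref{eq:linear} gives
a ring homomorphism $R(\cG)\to H^*(Y;\F_2)$. Consider the two statements
\begin{enumerate}
\item[(i)] $R(\cG)\to H^*(Y;\F_2)$ is an isomorphism;
\item[(ii)] $\gamma:K(\cG)\to R\Gamma(Y,L)$ is an isomorphism after
inverting $2$.
\end{enumerate}

\begin{lem}\label{lem:global}
Suppose that \textup{(i)} and \textup{(ii)} hold for all the models $Y_x$
of a wonderful map. Then
\[
(\rho_a)_a:\bigoplus_{a\text{ admissible}}(\F_2)_{X_a}[-|a|]
\longrightarrow R\pi_*\F_2
\]
is an isomorphism, $\gamma$ is an isomorphism after inverting $2$, and
$\Phi$ is an isomorphism.
\end{lem}

\begin{proof}
All three assertions can be checked on stalks. Our constructions commute
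with pullback, and a wall with $x\notin X_G$ is trivial on $Y_x$. By
Definition \ref{def:wonderful}, we may thus suppose that $X$ is a point and
$Y=Y_x$. The first two assertions are then (i) and (ii). In particular,
$\Phi$ is an isomorphism after inverting $2$.

Let $C$ be a finite complex of finitely generated free abelian groups
computing $R\Gamma(Y,L)$. For a lower exponent $a$, choose $c\in C^{|a|}$
whose reduction represents $x^a$, and write $dc=2b$. The reduction of $b$
represents $\beta(x^a)$. Resolve $\F_2[-|a|-1]$ by
$[\Z\xrightarrow{2}\Z]$ in degrees $|a|$ and $|a|+1$. Up to sign,
$\delta\rho_a$ is then the chain map sending the two generators to $c$ and
$b$.

After derived reduction modulo $2$, the source of $\Phi$ thus has zero
differential, and its basis maps to the elements listed in Lemma
\ref{lem:basis}. By (i), these form a basis of $H^*(Y;\F_2)$. The cone of
$\Phi$ has finitely generated cohomology, and is acyclic both modulo $2$
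and after inverting $2$. Hence it is acyclic.
\end{proof}

\begin{lem}\label{lem:local}
Statements \textup{(i)} and \textup{(ii)} hold for every $\cM$ and $\cG$.
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. If $E\notin\cG$, the
model is a product of models of smaller rank, and the K\"unneth formula
applies.

Suppose then that $E\in\cG$. By induction, Lemma \ref{lem:global} applies
to the map $\pi:Y\to P$ of Lemma \ref{lem:poset}. Write $\cK'$ and $L'$ for
its complex and local system, which omit the index $E$. Let $\lambda$ be
the sign local system of the double cover of $P$ by the nonzero covectors.
This cover pulls back to that of the standard wall indexed by $E$.

For a forest $F$ not containing $E$, the space $P_F$ has the cohomology of
the quotient of $S^{r-1-\rk F}$ by a free involution. Modulo $2$, a basis
is given by the first $r-\rk F$ powers of the class of the double cover.
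Lemma \ref{lem:global} therefore shows that $H^*(Y;\F_2)$ has the basis
\[
x^ax_E^i\qquad(a\text{ admissible},\ a_E=0,\ 0\le i<r-\rk a).
\]
These are exactly the admissible monomials for $\cG$. This proves (i).

For (ii), invert $2$ throughout. If $F$ is even, the dimension
$r-1-\rk F$ has the parity of $r-1$. A free involution of a sphere reverses
orientation in even dimensions and preserves it in odd dimensions.

If $r$ is odd, each such $P_F$ thus has the cohomology of a point. In this
case $L=L'$, and $\gamma$ is the composite of the two isomorphisms
\[
K(\cG)\longrightarrow R\Gamma(P,\cK')\longrightarrow R\Gamma(Y,L').
\]
If $r$ is even, then $R\Gamma(P_F,\lambda)=0$ for every such $F$. Since
$L=L'\otimes\pi^*\lambda$, we find
\[
R\Gamma(Y,L)\cong R\Gamma(P,\cK'\otimes\lambda)=0.
\]
On the other hand, $E$ can be adjoined to every even forest. So $K(\cG)$
has a tensor factor $[\Z\xrightarrow{2}\Z]$, and it too becomes acyclic.
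\end{proof}

The two lemmas prove Theorem \ref{thm:decomp}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
In the local models, the Jacobian determinant of $\pi$ vanishes to order
$\rk G-1$ along $D_G$, and nowhere else. It changes sign precisely across
the even divisors. Hence $\ori_Y\cong L\otimes\pi^*\ori_X$. Tensoring
$\Phi$ with $\ori_X$ gives the first assertion. For the second, take
cohomology with compact supports. Then use the properness of $\pi$, and
Poincar\'e duality on $Y$ and on the $X_a$.
\end{proof}

\section{Oriented matroids}\label{sec:om}

To obtain Theorem \ref{thm:om}, we regard the model as a blow-up of the
cone $V$. We first identify the orientation sheaf, for which we no longer
have a Jacobian.

\begin{lem}\label{lem:or}
For the map $\pi:Y(\cM,\cG)\to P$ of Lemma \ref{lem:poset}, the orientation
sheaf of $Y(\cM,\cG)$ is $L'\otimes\pi^*\ori_P$, where $\ori_P$ is the
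orientation sheaf of the cell complex with face poset $P$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:decomp}, the rational cohomology of this local system
is that of $\cK'\otimes\ori_P$. A nonempty even forest $F$ contributes only
in degrees at most $r-1-\rk F+|F|$. This is less than $r-1$, since
$\rk F\ge2|F|$. The empty forest contributes $\Q$ in degree $r-1$. On a
closed connected manifold, the orientation sheaf is the only sign local
system with nonzero rational cohomology in the top degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:om}]
We may assume $r\ge1$. Adjoin a coloop $o$ to $\cM$, and adjoin $\{o\}$ and
$E\cup\{o\}$ to $\cG$. Let $\pi:\widehat Y\to\widehat P$ be the map of
Lemma \ref{lem:poset} for these data, so that $\dim\widehat Y=r$. Let $Z$
be the union of $\widehat P_{\{o\}}$ and the $\widehat P_G$ with $G\in\cS$.
Since $\cS$ is upward closed, $\pi^{-1}(Z)$ is the union of the
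corresponding divisors.

The complement $U=\widehat Y\setminus\pi^{-1}(Z)$ is homotopy equivalent to
$Y^\cS(\cM,\cG)$. Indeed, normalize $T_o=+$ and increase $u_{\{o\}}$ to
$1$. Restoring the faces $u_G=0$ for $G\in\cS$, without identifications
across them, does not change the homotopy type. Finally, decrease to zero
the coordinates of the components of $E$.

The retractions in the proof of Lemma \ref{lem:poset} preserve
$\pi^{-1}(Z)$, and for $x\in Z$ their images lie in it. It follows that
$R\pi_*$ of the orientation sheaf commutes with extension by zero from the
complements of $\pi^{-1}(Z)$ and $Z$. The cells outside $Z$ make up
$V\setminus V_\cS$, which is orientable. Poincar\'e duality on $U$, Lemma
\ref{lem:or} and Theorem \ref{thm:decomp} now give
\[
H_k(U)\cong H_c^{r-k}(V\setminus V_\cS;\cK)\oplus
\bigoplus_{a\text{ lower}}H_c^{r-k-|a|-1}(V_a\setminus V_\cS;\F_2).
\]
By duality, the second sum is the one in the theorem.

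To compute the first term, form the complex $\cK_\cS$ on $V$ with a term
$\Z_{V_F}$ in degree $|F|$ for every forest with allowed nodes. Its
differential adds any allowed node, with the coefficients used for
$C_\cS(A)$. Outside $V_\cS$ it equals $\cK$. At a point of $V_\cS$, some
component of the corresponding flat belongs to $\cS$. The stalk then has a
tensor factor $[\Z\xrightarrow{1}\Z]$, and is acyclic. The first term is
therefore $H_c^{r-k}(V;\cK_\cS)$.

For each flat $A$, choose an open chamber $B_A$ of the arrangement induced
on $V_A$; for $A=E$ this is the origin. It misses $V_{A'}$ whenever
$A'\supsetneq A$. The inclusions $\Z_{B_A}\to\Z_{V_A}$ thus define a chain
map
\begin{equation}\label{eq:split}
\bigoplus_AC_\cS(A)\otimes\Z_{B_A}\longrightarrow\cK_\cS.
\end{equation}
Both $B_A$ and $V_A$ are open cells of dimension $r-\rk A$. So
\eqref{eq:split} induces an isomorphism on compactly supported cohomology
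term by term, and hence for the total complexes. This gives
\[
H_c^{r-k}(V;\cK_\cS)\cong\bigoplus_AH^{\rk A-k}(C_\cS(A)).
\]

Finally, the sheaf $(\F_2)_{V_a\setminus V_\cS}$ is resolved in the same
way by the sheaves $(\F_2)_{V_a\cap V_F}$, for forests $F\subset\cS$. The
chambers $B_A$ split the compactly supported cohomology of this resolution
into that of complexes determined by the lattice of flats. Thus every term
of the formula is independent of the orientation of the matroid.
\end{proof}

\section{Configuration spaces}\label{sec:conf}

Let $M$ be a smooth manifold of dimension $d\ge1$. The diagonals
$\Delta_I\subset M^m$, for $I\subset\{1,\dots,m\}$ with $|I|\ge2$, have
codimension $d(|I|-1)$. Those of codimension at least two form a building
arrangement. Let $M[m]$ be its real wonderful compactification. If $M$ is
the real locus of a smooth variety, then $M[m]$ is the real locus of the
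Fulton--MacPherson space \cite{FM}. It has no boundary, unlike the
compactification by spherical blow-ups.

\begin{thm}\label{thm:FM}
\leavevmode
\begin{enumerate}
\item If $M$ is closed, the groups $H_*(M[m])$ depend only on $m$ and the
homotopy type of $M$.
\item If $d$ is even, the inclusion of the ordered configuration space of
$m$ points into $M[m]$ induces an isomorphism on homology with coefficients
in $\Z[1/2]$.
\item Suppose that $d$ is odd, and that $M=N\times\R$ has finite-dimensional
rational homology. Write $p(-;t)$ for the rational Poincar\'e polynomial,
and put $q^2=t^{2d-1}$. Then
\[
\sum_{m\ge0}p(M[m];t)\frac{z^m}{m!}
=\exp\Bigl(p(M;t)\,\frac{\arcsin(qz)}{q}\Bigr).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Each intersection of diagonals is a power of $M$. If $M$ is closed, the
first summand in Theorem \ref{thm:main} is the cohomology of a total
complex formed from the singular cochains of these powers. The coefficients
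are pulled back from $\ori_{M^m}$, and the maps are multiples of
restriction along diagonals. A homotopy equivalence of closed manifolds
preserves dimensions and orientation sheaves, and its powers commute with
the diagonal maps. It therefore induces a quasi-isomorphism of these
complexes. It also preserves the remaining summands. This proves (1).

If $d$ is even, every member of the arrangement is even. At a point of any
diagonal, the stalk of $\cK$ then has a tensor factor
$[\Z\xrightarrow{2}\Z]$. After inverting $2$, the complex $R\pi_*\ori_Y$ is
thus the extension by zero of its restriction to the configuration space.
Poincar\'e duality gives (2).

If $d$ is odd, $\Delta_I$ is even exactly when $|I|$ is odd. The roots of
the even forests are the partitions $A$ with all blocks odd. For such a
partition with $b$ blocks, the intersection is $M^b$, and $\ori_{M^m}$
restricts to its orientation sheaf. The open subset
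\[
B_A=N^b\times\{t_1<\dots<t_b\}\subset M^b
\]
misses all smaller diagonals, and its inclusion is a homotopy equivalence.
These sets give a splitting as in \eqref{eq:split}.

Rationally, the forest complex of $A$ is the tensor product of those of its
blocks. As in Corollary \ref{cor:poset}, the complex of a block of size
$2j+1$ computes the cohomology of the poset of its partitions into odd
blocks. By \cite{CHR}, this is concentrated in degree $j$, in our
convention, and has dimension $((2j-1)!!)^2$. The block therefore
contributes
\[
p(M;t)\,((2j-1)!!)^2\,t^{2jd-j}.
\]
Since $\arcsin z=\sum_{j\ge0}((2j-1)!!)^2z^{2j+1}/(2j+1)!$, the exponential
formula proves (3).
\end{proof}

\begin{rem}
For $M=\R$ and $m\ge2$, the space $M[m]$ is homotopy equivalent to
$\overline{M}_{0,m+1}(\R)$, and (3) recovers the Betti numbers found in
\cite{EHKR}. For example, $m=3$ and $m=4$ give $1+t$ and $1+4t$.
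\end{rem}

\section{Further directions}

Being an isomorphism of complexes of sheaves, the decomposition may be
tensored with any local system on $X$, and it respects the action of
$H^*(X)$. It does not determine the cup product on $Y$. Already modulo $2$,
that product involves the Stiefel--Whitney classes of the normal bundles.
They do not enter our argument, because the relations among the $x_G$ are
used only on fibers. It would be interesting to incorporate them in a
multiplicative refinement of $\cK$.

We have also assumed that every center is real. An arrangement in a real
variety may contain pairs of conjugate centers, which give complex blow-ups
of the real locus. The local models in that case are the subject of
\cite[Conj.~1]{R}, and Theorem \ref{thm:main} does not cover them.

\begin{thebibliography}{99}

\bibitem{BLSWZ} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White and
G.~M. Ziegler, \emph{Oriented matroids}, second edition, Cambridge
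University Press, 1999.

\bibitem{CHR} A.~R. Calderbank, P.~Hanlon and R.~W. Robinson, Partitions
into even and odd block size and some unusual characters of the symmetric
groups, \emph{Proc. London Math. Soc.} (3) 53 (1986), 288--320.

\bibitem{DJS} M.~Davis, T.~Januszkiewicz and R.~Scott, Nonpositive
curvature of blow-ups, \emph{Selecta Math.} 4 (1998), 491--547.

\bibitem{DP} C.~De Concini and C.~Procesi, Wonderful models of subspace
arrangements, \emph{Selecta Math.} 1 (1995), 459--494.

\bibitem{EHKR} P.~Etingof, A.~Henriques, J.~Kamnitzer and E.~M. Rains, The
cohomology ring of the real locus of the moduli space of stable curves of
genus $0$ with marked points, \emph{Ann. of Math.} 171 (2010), 731--777.

\bibitem{FK} E.~M. Feichtner and D.~N. Kozlov, Incidence combinatorics of
resolutions, \emph{Selecta Math.} 10 (2004), 37--60.

\bibitem{FY} E.~M. Feichtner and S.~Yuzvinsky, Chow rings of toric
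varieties defined by atomic lattices, \emph{Invent. Math.} 155 (2004),
515--536.

\bibitem{FM} W.~Fulton and R.~MacPherson, A compactification of
configuration spaces, \emph{Ann. of Math.} 139 (1994), 183--225.

\bibitem{G} G.~Gaiffi, Real structures of models of arrangements,
\emph{Int. Math. Res. Not.} 2004, no.~64, 3439--3467.

\bibitem{KR} V.~Kharlamov and R.~R\u{a}sdeaconu, Kalinin effectivity and
wonderful compactifications, arXiv:2603.10372.

\bibitem{Li} L.~Li, Wonderful compactification of an arrangement of
subvarieties, \emph{Michigan Math. J.} 58 (2009), 535--563.

\bibitem{LP} H.~Liu and K.~Peng, Cellular $\mathbb A^1$-homology of
wonderful models of subspace arrangements, arXiv:2607.29097.

\bibitem{MP} R.~MacPherson and C.~Procesi, Making conical compactifications
wonderful, \emph{Selecta Math.} 4 (1998), 125--139.

\bibitem{MPP} C.~Mantovani, A.~Padrol and V.~Pilaud, Facial nested
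complexes and acyclonestohedra, preprint.

\bibitem{R} E.~M. Rains, The homology of real subspace arrangements,
\emph{J. Topol.} 3 (2010), 786--818; arXiv:math/0610743.

\end{thebibliography}

\end{document}
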